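\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title{Compact intertwiners and invariant subspaces\\ in complex Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}

\medskip

We prove that an operator $T$ on a complex Hilbert space has an invariant subspace whenever $VT=NV$ for a normal operator $N$ and a non-zero compact operator $V$. The same holds for families of operators, and on every complex Banach space $Z$ of non-trivial type. On $\ell^p$, $2<p<\infty$, the compactness assumption can be dropped. These results follow from a stronger one: for every compact operator $X:Z\to L^1$, the algebra of all operators which $X$ intertwines with multiplications is reflexive.

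\section{Introduction}

{\bf Notations}: $Z$ is a complex Banach space of dimension greater than one, $\mathcal B(Z)$ is the algebra of bounded operators on it, and $(z,y)$ is the value of $y\in Z^*$ at $z\in Z$. An {\it invariant subspace} is always closed and different from $\{0\}$ and $Z$. A unital algebra $A\subset\mathcal B(Z)$ is {\it reflexive} if it contains every operator that preserves all invariant subspaces of $A$. The space $Z$ has {\it non-trivial type} if there are $p>1$ and $\tau>0$ such that
\begin{equation}\label{type}
\mathbb E\Big\|\sum_l \pm z_l\Big\|^p\le \tau^p\sum_l\|z_l\|^p
\end{equation}
for all finite families $(z_l)$ in $Z$, the signs being independent and fair. Hilbert spaces and the spaces $L^q$, $1<q<\infty$, have this property, and it passes from $Z$ to $Z^*$ \cite[Chapter 13]{DJT}.

\medskip

The invariant subspace problem has recently been solved in the negative, on complex and on real Hilbert spaces \cite{Cl,Ba}; see \cite{Tao} for an exposition. So a positive theorem must use some special structure. Over the reals a very weak structure is enough, namely a moment sequence. This was discovered by Simoni\v c \cite{Si} and Atzmon \cite{At} and developed in \cite{AG,AGK}. Lomonosov and Shulman put it in the following form.

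\begin{theorem}[{\cite[Lemma 2.1]{LS}}]\label{real}
A unital commutative algebra $A$ of operators on a real Banach space of dimension greater than one has an invariant subspace if some non-zero vector $x$ and non-zero functional $y$ satisfy $(T^2x,y)\ge0$ for all $T\in A$.
\end{theorem}

Combining this with Lomonosov's inequality \cite{L91}, they obtained invariant subspaces for commuting essentially selfadjoint operators on real Hilbert spaces. Their principal question is whether the real scalars are needed. The proof of Theorem \ref{real} uses a support point of a cone, and in a complex space it yields only a real-linear subspace.

This difficulty remains in the most favourable situation, where {\it every} vector has a moment sequence. That is the case if $VT=NV$ with $N$ selfadjoint and $V$ injective, since then $\langle T^nx,V^*Vx\rangle=\langle N^nVx,Vx\rangle$. It is classical that intertwining with a normal operator in both directions, by quasiaffinities, produces invariant subspaces \cite{SNF}. For one direction only special cases are known to us. If $V$ is an isometry, this is S.~Brown's theorem on subnormal operators \cite{Br}. Contractions outside the class $C_{00}$, which are intertwined with unitaries, are treated in the recent preprint \cite{C00}. Intertwiners are also the tool of Lomonosov's work \cite{L80} on essentially normal operators. Finally, if $V$ is a Hilbert--Schmidt operator, then $T^*$ simply has an eigenvector.

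Here we settle the case of an arbitrary compact $V$, with no assumption on $T$. The result can be compared with Lomonosov's theorem \cite{L73}, in which the relation is $VT=TV$.

\begin{theorem}\label{main}
Let $Z$ have non-trivial type and let $\mathcal S\subset\mathcal B(Z)$. Let $K$ be a compact space, $E$ a Banach space, and $\rho:C(K)\to\mathcal B(E)$ a bounded unital homomorphism. Suppose that there is a non-zero compact operator $V:Z\to E$ such that each $T\in\mathcal S$ satisfies
$$VT=\rho(\varphi_T)V\quad\text{for some }\varphi_T\in C(K).$$
Then $\mathcal S$ has an invariant subspace. In particular, $T\in\mathcal B(Z)$ has an invariant subspace if $VT=NV$, where $N$ is a normal operator on a Hilbert space and $V\ne0$ is compact.
\end{theorem}

To state the more precise result behind it, let $(\Omega,m)$ be a finite measure space. For a bounded operator $X:Z\to L^1(m)$ put
$$\mathcal A(X)=\{T\in\mathcal B(Z):\ \text{there is }\varphi\in L^\infty(m)\text{ with }XTz=\varphi\,Xz\text{ for all }z\in Z\}.$$
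If $X$ is injective, then $Z$ is a space of measurable functions and $\mathcal A(X)$ is its algebra of multipliers.

\begin{theorem}\label{refl}
If $Z$ has non-trivial type and $X:Z\to L^1(m)$ is compact, then the algebra $\mathcal A(X)$ is reflexive. If $X\neq0$, it has an invariant subspace.
\end{theorem}

For spaces with bounded point evaluations this is elementary. The content of the theorem is that neither point evaluations nor functions vanishing on sets of positive measure are required. Section 3 gives applications to symmetrizable operators, to a complex version of the moment theorem, and to translation invariant subspaces. We do not settle the question of \cite{LS} on essentially selfadjoint operators; see Section 4.

We build a vector $x$ and a functional $X^*\eta$ by successive corrections which drive $\int|Xx||\eta|\,dm$ to zero. This general scheme is due to S.~Brown \cite{Br}, and its use for reflexivity goes back to Olin and Thomson \cite{OT}. The new part is the correction itself. A fixed proportion of the weight $\eta$ is moved onto many tiny sets, on which $Xx$ is then halved. The sets must be small enough for the change of $x$ to be cheap, and large enough for the change of $X^*\eta$ to be cheap. Brouwer's theorem makes the two requirements compatible. Our use of minimax and of stable random variables is borrowed from the factorization theory of Nikishin and Maurey \cite{Ni,Ma}. The idea of holes of critical size is familiar from homogenization \cite{CM}.

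\section{Preliminary results}

In this section $Z$ satisfies (\ref{type}). Subspaces of finite codimension are assumed to be closed, and inequalities between functions hold almost everywhere.

Let $X$ be a bounded operator from $Z$ to an $L^1$-space. We call a set $D$ of positive measure {\it regular} for $X$ if every function $Xz$, $z\in Z$, is essentially bounded on $D$.

\begin{lemma}\label{elem}
a) If $Y$ is a compact operator on $Z$ with values in a Banach space and $\delta>0$, then there is a subspace $W$ of finite codimension with $\|Y|_W\|\le\delta$.

b) For each subspace $W\subset Z$ of finite codimension there is a finite set $F_W\subset Z$ such that
$$\|\ell\|\le 2\max_{z\in F_W}|\ell(z)|+6\|\ell|_W\|\quad\text{for all }\ell\in Z^*.$$
\end{lemma}
\begin{proof}
a) Take a finite $\delta$-net in the image of the unit ball under $Y^*$, and intersect the kernels of its elements.

b) Choose $F_W$ in the unit ball so that its image in $Z/W$ is a $\frac13$-net for the image of that ball. Every $z$ with $\|z\|\le1$ is a sum $z_1+z_2+z_3$ with $z_1\in F_W$, $z_2\in W$ and $\|z_3\|\le\frac12$; then $\|z_2\|\le3$. So $\|\ell\|\le\max_{F_W}|\ell|+3\|\ell|_W\|+\frac12\|\ell\|$.
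\end{proof}

\begin{lemma}\label{holes}
Let $\nu$ be a probability measure and let $Y:Z\to L^1(\nu)$ be a bounded operator without regular sets. Let $W$ have finite codimension, $\nu(I)>0$ and $\beta>0$. Then there are disjoint sets $B_1,\dots,B_n\subset I$ of positive measure and vectors $u_1,\dots,u_n\in W$ such that
$$\sum_j\nu(B_j)\ge\tfrac12\nu(I),\qquad \|u_j\|\le\beta,\qquad |Yu_j|\ge1\ \text{ on }B_j .$$
\end{lemma}
\begin{proof}
Consider a maximal disjoint family of sets $B\subset I$ of positive measure, each admitting $u\in W$ with $\|u\|\le\beta$ and $|Yu|\ge1$ on $B$. It is countable. Suppose that the uncovered part $D$ of $I$ has positive measure. By maximality, $|Yu|<1$ on $D$ whenever $u\in W$ and $\|u\|\le\beta$. Shrinking $D$, we make the images of a basis of a complement of $W$ bounded as well. This gives a regular set, a contradiction. So the family covers almost all of $I$, and a finite subfamily covers half of it.
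\end{proof}

\medskip

The next lemma is the only place where (\ref{type}) is used.

\begin{lemma}\label{random}
There are constants $c_0\in(0,1)$ and $R\ge1$, depending only on $p$ and $\tau$, with the following property. Let $\lambda$ be a positive measure of total mass at most $1$, and let $Y:Z\to L^1(\lambda)$ be linear. Let $z_1,\dots,z_r\in Z$ satisfy $\sum_l\|z_l\|\le1$ and
$$\lambda\Big\{\tfrac14\le\sum_l|Yz_l|\le32\Big\}\ge\tfrac18 .$$
Then the linear span of the $z_l$ contains a vector $u$ with $\|u\|\le R$ and $\lambda\{|1+Yu|\le\frac12\}\ge c_0$.
\end{lemma}
\begin{proof}
Let $\xi,\xi_1,\dots,\xi_r$ be independent complex random variables with density $(2\pi)^{-1}(1+|\zeta|^2)^{-3/2}$. Their characteristic function on $\mathbb R^2$ is $e^{-|s|}$. Hence, for complex numbers $a_l$, the sum $\sum_l a_l\xi_l$ has the same distribution as $(\sum_l|a_l|)\xi$. Also $\mathbb P(|\xi|>t)=(1+t^2)^{-1/2}\le1/t$. Put
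$$c_1=\min_{1/4\le k\le32}\mathbb P\big(|1+k\xi|\le\tfrac12\big)>0,\qquad u=\sum_l\xi_lz_l,\qquad S=\{|1+Yu|\le\tfrac12\}.$$
By Fubini's theorem, $\mathbb E\,\lambda(S)\ge c_1/8$.

Let $R>0$. Define $\xi_l'$ to be $\xi_l$ if $|\xi_l|\|z_l\|\le R$, and $0$ otherwise. The probability that $\xi'_l\ne\xi_l$ for some $l$ is at most $\sum_l\|z_l\|/R\le1/R$. The $\xi'_l$ are independent and symmetric, so (\ref{type}) gives
$$\mathbb E\Big\|\sum_l\xi'_lz_l\Big\|^p\le\tau^p\sum_l\int_0^Rpt^{p-1}\frac{\|z_l\|}{t}\,dt\le\frac{p\,\tau^p}{p-1}R^{p-1}.$$
Therefore $\mathbb P(\|u\|>R)\le C_1/R$, where $C_1=1+p\tau^p/(p-1)$. Take $R=16C_1/c_1$ and $c_0=c_1/16$. Since $\lambda(S)\le1$, the integral of $\lambda(S)$ over the event $\|u\|\le R$ is at least $c_0$. So some outcome has both required properties.
\end{proof}

\medskip

We now come to the central step. It produces a weight $g$ for which two opposite estimates hold at once: by (b) no vector of $W$ is large on average with respect to $g$, and by (c) a family of vectors of bounded total norm is of size about one on a fixed amount of $g$.

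\begin{lemma}\label{balance}
Let $\nu$ be a probability measure and let $Y:Z\to L^1(\nu)$ be a compact operator without regular sets. Let $W$ be a subspace of finite codimension with $\|Y|_W\|\le\frac1{16}$. Let $I_1,\dots,I_n$ be disjoint sets with $m_i=\nu(I_i)>0$ and $\sum_im_i\ge\frac34$. Then there are a function $g\in L^\infty(\nu)$, non-negative and vanishing outside $\bigcup_iI_i$, and vectors $z_1,\dots,z_r\in W$ with $\sum_l\|z_l\|\le1$, such that

(a) $\int_{I_i}g\,d\nu\le m_i$ for all $i$;

(b) $\int|Yz|\,g\,d\nu\le2\|z\|$ for all $z\in W$;

(c) $\frac14\le\sum_l|Yz_l|\le32$ on a set of $g\nu$-measure at least $\frac18$.
\end{lemma}
\begin{proof}
{\it Step 1: the cost of covering.} Let $\mathcal K$ be the closed convex hull in $L^1(\nu)$ of the functions $|Yz|$ with $z\in W$, $\|z\|\le1$. It is compact, because $Y$ is compact, and it contains $0$. The finite sums $\sum_l|Yz_l|$ with $z_l\in W$ and $\sum_l\|z_l\|\le1$ form a dense subset of $\mathcal K$. All $k\in\mathcal K$ are non-negative and satisfy $\int k\,d\nu\le\frac1{16}$. For a measurable $f\ge0$ put
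$$b(f)=\inf\{t\ge0:\ f\le tk\ \text{ for some }k\in\mathcal K\}.$$
The functional $b$ is monotone, subadditive and positively homogeneous. By compactness the infimum is attained when it is finite.

Apply Lemma \ref{holes} to each $I_i$ with $\beta=m_i/4$. We get disjoint sets $B_{i1},\dots,B_{in_i}\subset I_i$, of total measure at least $m_i/2$, and vectors $u_{ij}\in W$ such that
\begin{equation}\label{cheap}
\|u_{ij}\|\le m_i/4,\qquad |Yu_{ij}|\ge1\ \text{ on }B_{ij}.
\end{equation}
In particular $b(1_{B_{ij}})<\infty$. As $|b(f)-b(f')|\le b(|f-f'|)$, the functional $b$ is finite and continuous on the cone generated by the indicators $1_{B_{ij}}$.

\smallskip

{\it Step 2: a fixed point.} Let $h(t)=\min(1,\max(0,t))$. For $t\in[0,n_i]$ put
$$\theta_{i,t}=\sum_{j=1}^{n_i}h(t-j+1)\,1_{B_{ij}} .$$
So the sets $B_{ij}$ are switched on one after another as $t$ grows. For $s\in Q=\prod_i[0,n_i]$ and $\kappa\in[0,1]^n$ define
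$$\Phi(s,\kappa)=b\Big(\sum_i\kappa_i\theta_{i,s_i}\Big)+\sum_im_i(1-\kappa_i)^2 .$$
This function is continuous, and strictly convex in $\kappa$. Hence $\Phi(s,\cdot)$ has a unique point of minimum $\kappa(s)$, which depends continuously on $s$.

Consider the map $Q\to Q$ which replaces each $s_i$ by the point of $[0,n_i]$ nearest to $s_i+\kappa_i(s)-\frac12$. By Brouwer's theorem it has a fixed point $s$. Write
$$\kappa=\kappa(s),\qquad \theta_i=\theta_{i,s_i},\qquad f=\sum_i\kappa_i\theta_i,\qquad J=\{i:\ s_i<n_i\}.$$
If $s_i$ were $0$, we would have $\theta_i=0$ and so $\kappa_i=1$, which is impossible at a fixed point. Thus all $s_i$ are positive, and therefore
\begin{equation}\label{half}
\kappa_i=\tfrac12\ \text{ for }i\in J,\qquad \kappa_i\ge\tfrac12\ \text{ for }i\notin J.
\end{equation}
Since $b(f)\le\Phi(s,\kappa)\le\Phi(s,0)\le1$, there is $k_0\in\mathcal K$ with $f\le k_0$. For $i\notin J$ we have $f\ge\frac12$ on $\bigcup_jB_{ij}$. Consequently $\frac14\sum_{i\notin J}m_i\le\int k_0\,d\nu\le\frac1{16}$, and
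\begin{equation}\label{J}
\sum_{i\in J}m_i\ge\tfrac12 .
\end{equation}

{\it Step 3: the dual weight.} Let $\mathcal W$ be the convex set of all non-negative $w\in L^\infty(\nu)$ which vanish outside $\bigcup_{i\in J}\{\theta_i>0\}$ and satisfy $\int w\theta_i\,d\nu=m_i$ for $i\in J$. It is non-empty, since $s_i>0$. We claim that
\begin{equation}\label{inf}
\inf_{w\in\mathcal W}\int kw\,d\nu\le1\quad\text{for each }k\in\mathcal K .
\end{equation}
For $i\in J$ let $a_i$ be the essential infimum of $k/\theta_i$ on $\{\theta_i>0\}$, and put $a_i=0$ for $i\notin J$. Concentrating $w$ where these infima are almost attained, we see that the left side of (\ref{inf}) is at most $\sum_im_ia_i$. On the other hand $\sum_ia_i\theta_i\le k$, so $b(\sum_ia_i\theta_i)\le1$. For small $t>0$ the point $\kappa+ta$ lies in $[0,1]^n$, and (\ref{half}) gives
$$0\le\Phi(s,\kappa+ta)-\Phi(s,\kappa)\le t-t\sum_im_ia_i+t^2\sum_im_ia_i^2 .$$
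Hence $\sum_im_ia_i\le1$, and (\ref{inf}) follows.

By the minimax theorem \cite{Fan}, if $\mathcal K$ is a compact convex set and $\mathcal W$ is a convex set of continuous linear functionals, then $\inf_{\mathcal W}\max_{\mathcal K}=\max_{\mathcal K}\inf_{\mathcal W}$. So there is $w_0\in\mathcal W$ with $\int kw_0\,d\nu\le2$ for all $k\in\mathcal K$. In particular
\begin{equation}\label{top}
\int|Yz|\,w_0\,d\nu\le2\|z\|\quad\text{for all }z\in W .
\end{equation}

{\it Step 4: conclusion.} Put $D=\bigcup_{i\in J}\{\theta_i=1\}$ and $g=w_01_D$. Conditions (a) and (b) are clear. For $i\in J$ the set $\{0<\theta_i<1\}$ is contained in a single $B_{ij}$. By (\ref{cheap}) and (\ref{top}), the integral of $w_0$ over $B_{ij}$ is at most $m_i/2$. Thus $\int_{I_i}g\,d\nu\ge m_i/2$ for $i\in J$, and $\int g\,d\nu\ge\frac14$ by (\ref{J}).

On $D$ we have $k_0\ge f=\frac12$. Choose $k=\sum_l|Yz_l|$, with $z_l\in W$ and $\sum_l\|z_l\|\le1$, such that $\int|k-k_0|\,g\,d\nu\le\frac1{64}$. Then the set $\{k<\frac14\}$ has $g\nu$-measure at most $\frac1{16}$. By (b), so has the set $\{k>32\}$. This proves (c).
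\end{proof}

\medskip

Let now $X:Z\to L^1(m)$ be compact. For $x\in Z$ and $\eta\in L^\infty(m)$ we write
$$(x,X^*\eta)=\int Xx\cdot\eta\,dm,\qquad M(x,\eta)=\int|Xx||\eta|\,dm .$$
The constants $c_0$ and $R$ below are those of Lemma \ref{random}.

\begin{lemma}\label{step}
Suppose that $\{\eta\ne0\}$ contains no regular set for $X$, and that $M=M(x,\eta)>0$. Let $W_0\subset Z$ have finite codimension, let $F\subset Z$ be finite and $\varepsilon>0$. Then there are $u\in W_0$ and $\eta'\in L^\infty(m)$, vanishing wherever $\eta$ does, such that
$$M(x+u,\eta')\le(1-c_0/4)M,$$
and such that $u$ and $v=X^*(\eta'-\eta)$ satisfy
$$\|u\|\le R\sqrt M,\qquad\|v\|\le20\sqrt M,\qquad|(z,v)|\le\varepsilon\ \text{ for }z\in F .$$
\end{lemma}
\begin{proof}
On the set $\Omega'=\{Xx\cdot\eta\ne0\}$ define
$$d\nu=\frac{|Xx||\eta|}{M}\,dm,\qquad \omega=\frac{Xx\cdot\eta}{|Xx\cdot\eta|},\qquad Yz=\sqrt M\,\frac{Xz}{Xx}.$$
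Then $\nu$ is a probability measure and $\|Yz\|_{L^1(\nu)}=M^{-1/2}\int_{\Omega'}|Xz||\eta|\,dm$, so $Y:Z\to L^1(\nu)$ is compact. It has no regular sets: such a set would contain a subset of positive measure on which $Xx$ is bounded, and that subset would be regular for $X$.

Put $\delta=\min\{\frac1{16},\frac{c_0}{4R}\}$. By Lemma \ref{elem}a) there is a subspace $W\subset W_0$ of finite codimension with
\begin{equation}\label{small}
\int_\Omega|Xz||\eta|\,dm\le\delta\sqrt M\,\|z\|\quad\text{for }z\in W .
\end{equation}
In particular $\|Y|_W\|\le\frac1{16}$. Let $F_W$ be given by Lemma \ref{elem}b), and put $\varepsilon'=\min\{\frac14,\frac{\varepsilon}{2\sqrt M}\}$. Choose disjoint sets $I_1,\dots,I_n\subset\Omega'$, of positive measures $m_i=\nu(I_i)$ with $\sum_im_i\ge\frac34$, such that on each $I_i$ each of the functions $\omega Yz$, $z\in F\cup F_W$, differs from a constant by at most $\varepsilon'$.

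Take $g$ and $z_1,\dots,z_r$ from Lemma \ref{balance}, and apply Lemma \ref{random} to the measure $g\nu$. We get $u_0\in W$ with $\|u_0\|\le R$ such that the set $S=\{|1+Yu_0|\le\frac12\}$ satisfies
$$\sigma:=\int_Sg\,d\nu\ge c_0 .$$
By Lemma \ref{balance}(a), the numbers $\sigma_i=m_i^{-1}\int_{S\cap I_i}g\,d\nu$ lie in $[0,1]$. Define
$$w_1=1-\sum_i\sigma_i1_{I_i},\qquad w=g1_S+w_1 .$$
Thus $0\le w_1\le1$ and $\int w_1\,d\nu=1-\sigma$. The function $w-1$ vanishes outside $\bigcup_iI_i$, has integral zero over each $I_i$, and satisfies $|w-1|\le g+1$. We take
$$u=\sqrt M\,u_0,\qquad \eta'=w\eta\ \text{ on }\Omega',\qquad \eta'=\eta\ \text{ on }\Omega\setminus\Omega' .$$

On $\Omega'$ we have $X(x+u)=(1+Yu_0)Xx$. Using (\ref{small}) we obtain
\begin{align*}
M(x+u,\eta')&=M\int_S|1+Yu_0|\,g\,d\nu+M\int|1+Yu_0|\,w_1\,d\nu+\int_{\Omega\setminus\Omega'}|Xu||\eta|\,dm\\
&\le M\frac\sigma2+M(1-\sigma)+\int_\Omega|Xu||\eta|\,dm\\
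&\le M\Big(1-\frac{c_0}2+\delta R\Big)\le\Big(1-\frac{c_0}4\Big)M .
\end{align*}

It remains to estimate $v$. We have $v=\sqrt M\,\ell$, where
$$\ell(z)=\int\omega\,Yz\,(w-1)\,d\nu .$$
For $z\in F\cup F_W$ the choice of the sets $I_i$ gives $|\ell(z)|\le\varepsilon'\int|w-1|\,d\nu\le2\varepsilon'$. So $|(z,v)|\le\varepsilon$ on $F$, and $|\ell|\le\frac12$ on $F_W$. For $z\in W$, Lemma \ref{balance}(b) gives
$$|\ell(z)|\le\int|Yz|(g+1)\,d\nu\le3\|z\| .$$
By Lemma \ref{elem}b), $\|\ell\|\le1+18\le20$.
\end{proof}

\section{Main results}

Iteration of Lemma \ref{step} shows that, away from regular sets, a pair $x$, $X^*\eta$ with small $M(x,\eta)$ is close to a pair that annihilates $\mathcal A(X)$.

\begin{theorem}\label{stab}
Let $Z$ have non-trivial type. There is a constant $C$, depending only on $p$ and $\tau$, with the following property. Let $X:Z\to L^1(m)$ be compact, let $x\in Z$, and let $\eta\in L^\infty(m)$ be such that $\{\eta\neq0\}$ contains no regular set for $X$. Let $W\subset Z$ have finite codimension, let $F\subset Z$ be finite and $\varepsilon>0$. Then there are $u\in W$ and $v\in Z^*$ such that
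$$\|u\|,\ \|v\|\le C\sqrt{M(x,\eta)},\qquad |(z,v)|\le\varepsilon\ \text{ for }z\in F,$$
and
\begin{equation}\label{ann}
\big(T(x+u),\,X^*\eta+v\big)=0\quad\text{for all }T\in\mathcal A(X).
\end{equation}
\end{theorem}
\begin{proof}
Start with $x_0=x$ and $\eta_0=\eta$. If $M_k=M(x_k,\eta_k)>0$, apply Lemma \ref{step} to $x_k$, $\eta_k$, $W$, $F$ and $2^{-k-1}\varepsilon$, and call the new pair $x_{k+1},\eta_{k+1}$. If $M_k=0$, leave the pair unchanged. The sets $\{\eta_k\ne0\}$ decrease, so the lemma remains applicable.

With $q=1-c_0/4$ we have $M_k\le q^kM_0$. Hence $x_k$ and $X^*\eta_k$ converge in norm to limits $x+u$ and $X^*\eta+v$. These have the stated properties with $C=\max\{R,20\}/(1-\sqrt q)$. Finally, if $XTz=\varphi Xz$ for all $z$, then
$$|(Tx_k,X^*\eta_k)|=\Big|\int\varphi\,Xx_k\cdot\eta_k\,dm\Big|\le\|\varphi\|_\infty M_k\to0 ,$$
which gives (\ref{ann}).
\end{proof}

\bigskip

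\begin{proof}[The proof of Theorem \ref{refl}]
Let $B\in\mathcal B(Z)$ preserve all invariant subspaces of $\mathcal A(X)$. We first show that
\begin{equation}\label{dom}
|XBx|\le L\,|Xx|\quad\text{for every }x\in Z,\qquad\text{where }L=C^2\|B\| .
\end{equation}
Take a maximal disjoint family of regular sets. It is countable, and the complement $\Omega_1$ of its union contains no regular set.

Let $D$ be a regular set. By the closed graph theorem, $z\mapsto Xz|_D$ is a bounded map into $L^\infty(D)$. For a character $\chi$ of $L^\infty(D)$ put $\ell(z)=\chi(Xz|_D)$. The kernel of $\ell$ is preserved by $\mathcal A(X)$, and hence by $B$. So $\ell\circ B=\mu\ell$ for a scalar $\mu$ with $|\mu|\le\|B\|$. Since $\chi$ is arbitrary, $|XBx|\le\|B\||Xx|$ on $D$.

Now let $\eta\in L^\infty(m)$ vanish outside $\Omega_1$, and put $y=X^*\eta$. Apply Theorem \ref{stab} with $W=\ker B^*y$ and $F=\{Bx\}$. The vector $B(x+u)$ lies in the closure of $\mathcal A(X)(x+u)$, so (\ref{ann}) gives
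$$0=(B(x+u),y+v)=(Bx,y)+(Bx,v)+(Bu,v).$$
Hence $|(Bx,y)|\le\varepsilon+C^2\|B\|M(x,\eta)$. As $\varepsilon$ is arbitrary,
$$\Big|\int XBx\cdot\eta\,dm\Big|\le L\int|Xx||\eta|\,dm$$
for all such $\eta$. This proves (\ref{dom}) on $\Omega_1$, and so on all of $\Omega$.

Fix $x,z\in Z$ and apply (\ref{dom}) to the vectors $\alpha x+\beta z$ with $\alpha,\beta\in\mathbb Q+i\mathbb Q$. We find that at almost every point
$$|\alpha XBx+\beta XBz|\le L|\alpha Xx+\beta Xz|\quad\text{for all }\alpha,\beta\in\mathbb C .$$
It follows that $XBx\cdot Xz=XBz\cdot Xx$. The range of $X$ is separable; let $(Xz_j)$ be dense in it. Put $\varphi=XBz_j/Xz_j$ at the points where $j$ is the first index with $Xz_j\ne0$, and $\varphi=0$ on the remaining set, where all functions in the range of $X$ vanish. Then $|\varphi|\le L$ and $XBz=\varphi Xz$ for all $z$. So $B\in\mathcal A(X)$, and the algebra is reflexive.

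Let $X\ne0$. If $X$ is not injective, its kernel is an invariant subspace. If $X$ is injective, then $\mathcal A(X)$ is commutative and hence different from $\mathcal B(Z)$. A reflexive algebra other than $\mathcal B(Z)$ has an invariant subspace.
\end{proof}

\bigskip

\begin{proof}[The proof of Theorem \ref{main}]
Choose $f\in E^*$ with $V^*f\ne0$. For $z\in Z$ let $Xz$ be the measure on $K$ defined by
$$\int_K\varphi\,d(Xz)=(\rho(\varphi)Vz,f),\qquad\varphi\in C(K).$$
Then $X$ is a non-zero operator from $Z$ to $C(K)^*$, and $XTz=\varphi_TXz$ for $T\in\mathcal S$. It is compact, because it factors through $V$. Its range is separable, and so lies in the subspace $L^1(m)$ of $C(K)^*$ for some finite positive measure $m$. Thus $\mathcal S\subset\mathcal A(X)$, and Theorem \ref{refl} applies. For a normal operator $N$ take $K=\sigma(N)$ and $\rho(\varphi)=\varphi(N)$.
\end{proof}

\medskip

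On some classical spaces compactness comes for free.

\begin{corollary}\label{lp}
If $Z=\ell^p$, $2<p<\infty$, then Theorem \ref{main} holds for every non-zero bounded operator $V$. In particular, every quasiaffine transform of a normal operator on $\ell^p$ has an invariant subspace.
\end{corollary}
\begin{proof}
Define $X$ as in the preceding proof. Its range is still separable, so it suffices to recall why every operator $X:\ell^p\to L^1(m)$ is compact. Otherwise there is a sequence $(z_j)$, equivalent to the standard basis of $\ell^p$, with $\inf_j\|Xz_j\|>0$. As $L^1$ has cotype $2$, we get
$$c\sqrt n\le\mathbb E\Big\|\sum_{j\le n}\pm Xz_j\Big\|\le c'n^{1/p}$$
for all $n$, with positive constants $c,c'$. This is impossible for $p>2$.
\end{proof}

\medskip

On a real Hilbert space, Theorem \ref{real} applies to every symmetrizable operator. We obtain the complex counterpart for compact symmetrizers.

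\begin{corollary}\label{sym}
Let $T$ be an operator on a complex Hilbert space of dimension greater than one. If $GT=T^*G$ or $T^*GT=G$ for a non-zero compact positive operator $G$, then $T$ has an invariant subspace.
\end{corollary}
\begin{proof}
Put $V=G^{1/2}$. In the first case $\|VTx\|\le\|T\|\|Vx\|$ for all $x$, by the Krein--Lax theorem \cite{Lax}. So $N(Vx)=VTx$ defines a bounded selfadjoint operator $N$ on the closure of the range of $V$. In the second case the same formula defines an isometry, which extends to a unitary operator on a larger space. In both cases Theorem \ref{main} applies.
\end{proof}

\medskip

The next result is a complex version of the moment theorem \cite[Corollary 2.2]{LS}, under a stronger hypothesis.

\begin{corollary}\label{mom}
Let $T_1,\dots,T_n$ be commuting operators on a reflexive complex Banach space $Z$ of non-trivial type, and let $K\subset\mathbb R^n$ be compact. Suppose that for some $x\ne0$ the set
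$$\{P(T_1,\dots,T_n)x:\ P\text{ is a polynomial},\ \sup\nolimits_K|P|\le1\}$$
is relatively compact. Then $T_1,\dots,T_n$ have a common invariant subspace. If $Z=\ell^p$, $1<p<2$, it is enough that this set be bounded.
\end{corollary}
\begin{proof}
The map $P\mapsto P(T_1,\dots,T_n)x$ extends to a non-zero operator $U:C(K)\to Z$. It is compact if the set is relatively compact, and bounded if the set is bounded. The adjoint $U^*:Z^*\to C(K)^*$ intertwines $T_j^*$ with multiplication by the $j$-th coordinate. By Theorem \ref{main}, or by Corollary \ref{lp}, the operators $T_j^*$ have a common invariant subspace. Since $Z$ is reflexive, its annihilator is the required subspace.
\end{proof}

\medskip

Our last application concerns Domar's problem on translation invariant subspaces of weighted spaces. The results of \cite{Do,At,EV} require symmetry or regularity of the weight. We need neither, and the group is arbitrary. We write $L^p(\Gamma,\omega)=\{f:f\omega\in L^p(\Gamma)\}$.

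\begin{corollary}\label{trans}
Let $\Gamma\ne\{0\}$ be a locally compact abelian group, and let $\omega>0$ be a continuous weight for which all translations are bounded on $L^p(\Gamma,\omega)$. Suppose that $1<p\le2$ and $\omega$ tends to $\infty$ at infinity, or that $2\le p<\infty$ and $\omega$ tends to $0$ at infinity. Then $L^p(\Gamma,\omega)$ has a translation invariant subspace.
\end{corollary}
\begin{proof}
The second case is dual to the first. In the first case let $K$ be a compact neighborhood of the identity in the dual group, and put $Xf=\hat f|_K$. By the Hausdorff--Young inequality $X$ is a bounded operator into $L^1(K)$. It is non-zero and turns translations into multiplications by characters.

Let $\Gamma_r=\{\omega\le r\}$, a compact set. The operator $f\mapsto X(f1_{\Gamma_r})$ is compact by the Arzel\`a--Ascoli theorem, and it differs from $X$ by an operator of norm $O(1/r)$. So $X$ is compact, and Theorem \ref{refl} applies.
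\end{proof}

\section{Concluding remarks and problems}

Theorem \ref{main} is not a statement about eigenvectors. If $X$ is a Hilbert--Schmidt operator into $L^2(m)$ and $(e_j)$ is an orthonormal basis, then $\sum_j|Xe_j|^2$ is finite almost everywhere. So regular sets exist, and they give eigenvectors of the adjoints. For a compact $X$ this fails. For instance, the shift on $\ell^2(\mathbb Z,\omega)$ with $\omega(n)=\log(|n|+2)$ is compactly intertwined with a unitary operator, while neither it nor its adjoint has an eigenvalue.

Compactness is used in an essential way in (\ref{small}). It allows us to neglect the effect of the correction $u$ outside the chosen small sets, and it survives multiplication by the large but bounded weight $w$, so that the step can be repeated. The following problems remain open as far as we know.

\bigskip

Q1. Can the compactness of $V$ be dropped from Theorem \ref{main} on a Hilbert space, as it can on $\ell^p$ for $p>2$?

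\bigskip

Q2. Can non-trivial type be replaced by reflexivity of $Z$ in Theorem \ref{refl}? It would suffice to find a substitute for Lemma \ref{random}.

\bigskip

Q3 (Lomonosov and Shulman \cite{LS}). Does every commuting family of essentially selfadjoint operators on a complex Hilbert space have an invariant subspace?

\bigskip

For such a family, Lomonosov's inequality provides a single pair of vectors whose moments are given by a measure. Theorem \ref{main} needs a functional that has this property with all vectors, the measure depending compactly on the vector. We have not been able to bridge this gap, even for one operator.

\end{document}
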